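\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}

\title[Generalised addition theorems]{An extension theorem for generalised addition theorems, via theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_0,\dots,\lambda_k$ be pairwise independent linear maps and let $f$ be a meromorphic germ. We prove that if $f\circ\lambda_0$ is algebraic over arbitrary meromorphic germs in $\lambda_1,\dots,\lambda_k$, then $f$ is algebraic over global meromorphic functions which satisfy a \emph{rational} relation of the same kind and are built from theta functions with polynomial arguments. All such functions occur. The case of the three maps $u+v,u,v$ contains the extension theorem of Baro, de Vicente and Otero. We also solve the equation $f(u+v)g(u-v)=\sum_{j=1}^r a_j(u)b_j(v)$ with $r$ arbitrary, in any dimension.
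\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the meromorphic germs that satisfy an algebraic addition formula, when the formula may involve any number of linear arguments and arbitrary auxiliary functions. Write $\M_n$ for the field of germs at $0$ of meromorphic functions on $\C^n$. For $\K=\mathbb R$ or $\C$, write $\M_{\K,n}$ for the subfield of germs defined over $\K$.

\medskip
\noindent\textbf{Definition.} A \emph{web} is a family of linear maps $\lambda_i:\C^N\to\C^{n_i}$, $0\le i\le k$, with $k\geq1$, such that $(\lambda_i,\lambda_j)$ is surjective whenever $i\ne j$. A germ $f\in\M_{n_0}$ admits a \emph{generalised addition theorem} (GAT) of degree $d$ on this web if $f\circ\lambda_0$ is algebraic of degree $d$ over
\[
\C\big(g\circ\lambda_i \mid 1\le i\le k,\ g\in\M_{n_i}\big).
\]

The classical notion, due to Weierstrass, is much narrower. A tuple $\phi\in\M_{\K,n}^n$ admits an \emph{algebraic addition theorem} (AAT) if its components are algebraically independent and $\phi(u+v)$ is algebraic over $\K(\phi(u),\phi(v))$. So the web is $(u+v,u,v)$ and the auxiliary functions are the $\phi_i$ themselves. Global meromorphic maps with an AAT were described by Weierstrass for $n=1$, and by Painlev\'e, Severi \cite{Severi} and Abe \cite{Abe} in general. Baro, de Vicente and Otero \cite{BVO1} proved that a germ with an AAT is algebraic over a field of global meromorphic functions with a rational addition theorem. In \cite{BVO2} they related such germs to commutative algebraic groups, in line with a theorem of Hrushovski and Pillay \cite{HP}.

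These results do not reach formulas such as
\[
\sigma(u+v)\sigma(u-v)=\sigma(u)^2\sigma(v)^2\big(\wp(v)-\wp(u)\big).
\]
Formulas with more arguments, or with unknown auxiliary functions, have been studied for equations of a prescribed shape; see for instance \cite{BB,BK} and the papers cited before Corollary~\ref{RR}. Our main result treats all of them together.

A \emph{theta function} of an abelian variety $V/\Lambda$ is a non-zero entire function $\vartheta$ on $V$ such that, for each $\varpi\in\Lambda$, the quotient $\vartheta(z+\varpi)/\vartheta(z)$ is the exponential of an affine function. Let $\Theta_n$ be the field generated over $\C$ by all the functions
\[
\vartheta\circ p\quad\text{and}\quad(\partial_\xi\vartheta)\circ p ,
\]
where $\vartheta$ is a theta function of some abelian variety $V/\Lambda$, $\xi\in V$, and $p:\C^n\to V$ is a polynomial map with $\vartheta\circ p\neq0$. Every element of $\Theta_n$ is a quotient of two entire functions of finite order on $\C^n$.

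\begin{theorem}[Extension Theorem for webs]\label{main}
Let $f\in\M_{n_0}$ admit a GAT of degree $d$ on a web $(\lambda_0,\dots,\lambda_k)$. Then there are $\psi_1,\dots,\psi_d\in\Theta_{n_0}$ such that
\begin{enumerate}
\item $f^d+\psi_1f^{d-1}+\dots+\psi_d=0$, and
\item each $\psi_s\circ\lambda_0$ belongs to $\C(g\circ\lambda_i\mid 1\le i\le k,\ g\in\Theta_{n_i})$.
\end{enumerate}
Conversely, every $f\in\M_n$ that is algebraic over $\Theta_n$ admits a GAT on the web $(u,u+v,\dots,u+kv)$ for all large $k$.
\end{theorem}

In particular $f$ extends to an algebroid function on $\C^{n_0}$ with at most $d$ branches. The converse shows that the class obtained is exact. It contains $\sigma(u)$, $\wp(u^2)$ and $\sigma(u^3)$, none of which admits an AAT. For the classical web we get the following, where juxtaposition of fields denotes the compositum.

\begin{corollary}\label{three}
Let $\phi_1,\dots,\phi_m\in\M_{\K,n}$ admit GATs of degrees $d_1,\dots,d_m$ on the web $(u+v,u,v)$. There is a field $L\subset\M_{\K,n}\cap\Theta_n$, finitely generated over $\K$ and closed under partial derivatives, such that
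\begin{enumerate}
\item $\phi_i$ has degree $d_i$ over $L$;
\item $\psi(u+v)\in L(u)L(v)$ and $\psi(-u)\in L$ for all $\psi\in L$;
\item if $m=n$ and $\phi$ admits an AAT, then $L$ is algebraic over $\K(\phi)$.
\end{enumerate}
\end{corollary}

The main theorem of \cite{BVO1} follows on choosing a transcendence basis and a primitive element of $L$ in case (3).

One motivation for larger webs is the equation \eqref{eqRR} below, studied by Rochberg and Rubel \cite{RR}. It was solved for $r=2$ in \cite{RR} and by Bonk \cite{Bonk}. In one variable, Illarionov solved it for $r=3$ \cite{Il1} and treated $r=4$ with $f=g$ even \cite{Il2}. Illarionov and Romanov \cite{IR} found all $f$ when $g$ is assumed to be built from the Jacobi theta function as below. We know of no earlier description for arbitrary $r$.

\begin{corollary}\label{RR}
Two non-zero germs $f,g\in\M_n$ satisfy
\begin{equation}\label{eqRR}
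f(u+v)g(u-v)=\sum_{j=1}^r a_j(u)b_j(v)
\end{equation}
for some $r$ and some $a_j,b_j\in\M_n$ if and only if the following holds. There are a quadratic form $Q$ on $\C^n$, a Riemann theta function $\theta$ in $s\ge0$ variables and a linear map $\ell:\C^n\to\C^s$ such that both $e^{-Q}f$ and $e^{-Q}g$ are finite sums of terms
\[
P(u)\,e^{b\cdot u}\,(\partial^\alpha\theta)(\ell(u)+c),\qquad P\in\C[u],\ b\in\C^n,\ c\in\C^s,\ \alpha\in\mathbb N^s .
\]
\end{corollary}

The proof of Theorem~\ref{main} has two parts. We first solve the relations $\sum g_i\circ\lambda_i=w$ in a commutative algebraic group, where $w$ has coordinates algebraic over $\Theta_N$. We then show that any algebraic dependence not explained by theta functions would produce a new relation of this form. Several ideas are borrowed. Lemma~\ref{const} is standard differential algebra \cite{Kolchin}, and replaces the argument of Schwarz used in \cite{BVO1}. Lemma~\ref{torsor} is the usual reduction of the structure group in differential Galois theory. The passage from K\"ahler differentials to algebraic groups follows Ax \cite{Ax}. The shape of the result was suggested by the role of nilsystems in the theorem of Host and Kra \cite{HK}, which is not used.

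\section{The Extension Theorem for webs}

Since $e^z$ and $e^{z^2}$ are theta functions, $\Theta_n$ contains all polynomials and their exponentials. It is closed under partial derivatives, because $\vartheta^2\partial_\xi\partial_{\xi'}\log\vartheta$ is a theta function or zero. An abelian variety $A$ is embedded in projective space by theta functions, so $\exp_A\circ\, p\in A(\Theta_n)$ for each polynomial map $p:\C^n\to\Lie A$.

Fix a web. We use the notation
\[
M:=\M_N,\quad B:=\Theta_N,\quad M_i:=\M_{n_i}\circ\lambda_i,\quad B_i:=\Theta_{n_i}\circ\lambda_i,\quad \dd_i:=\ker\lambda_i ,
\]
and identify $M_i$ with $\M_{n_i}$ when convenient. A bar over a field denotes its algebraic closure inside a fixed algebraic closure $\ov M$ of $M$. Vectors of $\C^N$ act on $\ov M$ as commuting derivations. The constants of $\dd_i$ are $M_i$ in $M$, and $\ov M_i$ in $\ov M$. For $i\ne j$ we have $\dd_i+\dd_j=\C^N$, so $\lambda_i(\dd_j)=\C^{n_i}$. Applying operators $\prod_{j\ne i}D_j$ with $D_j\in\dd_j$, we see that
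\begin{equation}\label{isolate}
\begin{gathered}
\text{if $g_j\in\ov M_j$ for all $j$, then every partial derivative of order $k$ of $g_i$}\\
\text{is an iterated directional derivative of }g_0+\dots+g_k .
\end{gathered}
\end{equation}

We shall also \emph{specialise} germs. Given $i\ne j$, choose a complement $S\subset\dd_j$ of $\dd_i$, and let $\mathrm{pr}$ be the projection onto $S$ along $\dd_i$. For $g\in M$ and small $c\in\dd_i$ put $g^c(x):=g(c+\mathrm{pr}\,x)\in M_i$. For any finitely many $g$ this is defined when $c$ lies outside a proper analytic subset. Specialisation respects sums, products and the derivations in $S$. It fixes $M_i$, and it sends $M_j$ to $\C$ and $B$ to $B_i$.

We begin with two algebraic lemmas.

\begin{lemma}\label{const}
Let $F$ be a field with a set of derivations, and let $C$ be its field of constants.
\begin{enumerate}
\item If $U$ is a $C$-vector space, every $F$-subspace of $F\otimes_CU$ that is stable under the derivations is spanned by vectors of $U$.
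\item Every stable subfield $F'\subset F$ is linearly disjoint from $C$ over $F'\cap C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), factor out the vectors of $U$ that lie in the subspace. It then suffices to show that a non-zero stable subspace meets $U\setminus\{0\}$. Fix a basis of $U$, and take a vector of the subspace with minimal non-empty support and one coordinate equal to $1$. Its derivatives have smaller support, so they vanish. For (2), argue in the same way with a shortest $F'$-linear relation among given elements of $C$.
\end{proof}

\begin{lemma}\label{pair}
For $i\ne j$, the fields $\ov M_i$ and $B\ov M_j$ are linearly disjoint over $B_i$. Moreover, $\ov M_i$ and $\ov B$ are linearly disjoint over $\ov B_i$.
\end{lemma}
\begin{proof}
Let $x\in\ov M_i\cap B\ov M_j$ have minimal polynomial $Q$ over $M_i$. Write $x=R(y)$ with $y\in\ov M_j$ and $R\in BM_j[Z]$. By Lemma~\ref{const}, the minimal polynomial $P$ of $y$ over $M_j$ is irreducible over $M$. So $P$ divides $Q\circ R$ in $M[Z]$. Specialise this divisibility, and let $y_0\in\C$ be a root of $P^c\in\C[Z]$. Then $R^c(y_0)\in B_i$ is a root of $Q$. Hence $Q$ is linear and $x\in B_i$, and Lemma~\ref{const} gives the first claim. It follows that $\ov M_i\cap\ov B=\ov B_i$, and Lemma~\ref{const} gives the second.
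\end{proof}

Next we realise $\Theta_m$ geometrically. A \emph{flow} on a smooth irreducible complex variety $X$ is a holomorphic action of $\C^m$ whose generating vector fields $\partial_1,\dots,\partial_m$ are algebraic. The Zariski closure of an invariant set is invariant, since its ideal is stable under the $\partial_\nu$. The flow is \emph{minimal} if all orbits are Zariski dense.

For a function $g$ we put $\delta g:=\sum\partial_\nu g\,du_\nu$. For a point $g$ of a commutative complex algebraic group $H$ with values in a differential field, $\delta_Hg$ denotes its logarithmic derivative. This is a $\Lie H$-valued form in the $du_\nu$, and it is additive in $g$. For $\Ga$ it is $\delta g$, and for $\Gm$ it is $\delta\log g=\delta g/g$. If the flow is minimal and $D$ is a prime divisor, some $\partial_\nu$ is generically transversal to $D$. Therefore
\begin{equation}\label{poles}
\begin{gathered}
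\text{a pole of $g$ along $D$ gives a pole of $\delta g$ along $D$, and}\\
\text{a zero or pole of $g$ along $D$ gives a pole of $\delta\log g$ along $D$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{torsor}
Let $X\to Y$ be a torsor under a connected commutative algebraic group $G$, with a flow that commutes with $G$ and lifts a minimal flow on $Y$. Then the Zariski closure of any orbit is a torsor over $Y$ under a closed subgroup of $G$, and the flow on it is minimal.
\end{lemma}
\begin{proof}
Let $Z$ be a minimal non-empty closed invariant subset. It is the closure of each of its orbits, so it is irreducible. Its image in $Y$ is constructible, dense and invariant. The complement of the image is thus invariant and not dense, hence empty. So the translates $gZ$ cover $X$, and by minimality any two are equal or disjoint. Hence they are the orbit closures, and $Z$ meets each fibre in one orbit of its stabiliser $G'$. The bijective morphism $Z/G'\to Y$ is an isomorphism because $Y$ is smooth.
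\end{proof}

Let $A=V/\Lambda$ be an abelian variety. Its universal vector extension $A^\natural$ is an extension of $A$ by a vector group, and analytically $A^\natural=(\Lambda\otimes\C)/\Lambda$. We use two known facts.
\begin{itemize}
\item[(U1)] $\OO(A^\natural)=\C$ and $H^1(A^\natural,\OO)=0$ (Coleman, Laumon; see \cite[Theorem 2.1]{FM}).
\item[(U2)] Let $\zeta$ be meromorphic on $V$, with $\eta(\varpi):=\zeta(z+\varpi)-\zeta(z)$ constant for each $\varpi\in\Lambda$. Extend $\eta$ linearly to $\Lambda\otimes\C$. Then $\zeta-\eta$ is a rational function on $A^\natural$. The functions so obtained from the quotients $\zeta=\partial_\xi\vartheta/\vartheta$ generate $\C(A^\natural)$ over $\C(A)$ (see \cite{FW}).
\end{itemize}
Let $p:\C^m\to\Lambda\otimes\C$ be a polynomial map, with projection $\bar p$ to $V$. It defines a flow on $Y:=A^\natural\times\C^m$ by
\[
t\cdot(y,u):=\big(y+\exp(p(u+t)-p(u)),\,u+t\big).
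\]
A \emph{model} in $m$ variables is a torsor $X\to Y$ under an algebraic torus $T$, together with a minimal flow that commutes with $T$ and lifts this flow, and an orbit $\gamma:\C^m\to X$ lying over $u\mapsto(\exp p(u),u)$. Composition with $\gamma$ identifies $\C(X)$ with a differential subfield of $\M_m$. A product of models in $m$ and $m'$ variables is a model in $m+m'$ variables.

By (U1), $\OO(Y)=\C[u]$ and $H^1(Y,\OO)=0$. Since $Y\to A$ is a bundle of affine spaces, $\Pic A\to\Pic Y$ is bijective and $\Pic A\to\Pic X$ is surjective. For the same reason, the connected finite \'etale covers of $Y$ are the varieties $A_1^\natural\times\C^m$ for isogenies $A_1\to A$.

\begin{lemma}\label{models}
\begin{enumerate}
\item If $X$ is a model in $m$ variables, then $\C(X)\subset\Theta_m$.
\item Every finite subset of $\Theta_m$ lies in $\C(X)$ for some model $X$.
\item If $X'$ is a connected finite \'etale cover of a model $X$, then $\C(X')$ embeds in $\Theta_m$ over $\C(X)$.
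\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the flow on $Y$ is minimal, and let $E$ be a divisor on $A$. It is defined by a quotient $\vartheta_E$ of theta functions. By (U2), the closed form $\sigma_E:=\delta\log(\vartheta_E\circ\bar p)$ has coefficients in $\C(Y)$, and $\sigma_E-\delta\log r$ is regular wherever $r$ is a local equation of $E$. The $\Gm$-torsor over $Y$ attached to $E$ carries a rational function $e_E$ such that the quotients $e_E/r$ are local fibre coordinates.

(1) By (U2), $\C(Y)\subset\Theta_m$. The field $\C(X)$ is generated over $\C(Y)$ by functions $e_E$. The closed form $\delta\log e_E-\sigma_E$ is regular and $T$-invariant, so its coefficients are in $\C[u]$. Hence $e_E\circ\gamma=e^q\cdot(\vartheta_E\circ\bar p)$ for a polynomial $q$.

(2) It suffices to treat finitely many generators of $\Theta_m$. After taking a product of abelian varieties and translating, we may assume that they involve a single polynomial map $\bar p:\C^m\to V$, with $\bar p(0)=0$. Replace $A$ by the smallest abelian subvariety whose Lie algebra contains $\bar p(\C^m)$. The generators are then rational in finitely many functions $\vartheta_{E_j}\circ\bar p$ and $\zeta_j\circ\bar p$, with $\zeta_j$ as in (U2). Lift $\bar p$ to $p$.

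The flow on $Y$ is minimal. Indeed, by Lemma~\ref{torsor} applied to $Y\to\C^m$, an orbit closure is the preimage of the graph of a morphism $\C^m\to A^\natural/G'$. Let $A'$ be the image of $G'$ in $A$. The induced morphism $\C^m\to A/A'$ is constant, so $A'=A$ by the choice of $A$. Then $A^\natural/G'$ is a vector group, and it is trivial by (U1). In particular $\zeta_j\circ\bar p\in\C(Y)$.

On the fibre product of the $\Gm$-torsors of the $E_j$, extend the vector fields of $Y$ by $\delta\log e_{E_j}:=\sigma_{E_j}$. The extended fields are regular, commute, and are invariant under the torus. They are complete, since over an orbit of $Y$ they are given by linear equations. Along one orbit we have $e_{E_j}=\vartheta_{E_j}\circ\bar p$ for all $j$. By Lemma~\ref{torsor} its closure $X$ is minimal, and is a torsor over $Y$ under a subgroup of the torus. Let $T$ be the identity component of this subgroup. Then $X/T\to Y$ is a connected finite \'etale cover, so $X/T=A_1^\natural\times\C^m$. After a deck transformation, $X\to X/T$ is the required model.

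(3) We may assume that $X'\to X$ is Galois, with group $\Gamma$ of order $d$. The torsor $X$ comes from line bundles on $A$. Their pull-backs under multiplication by $d$ are $d$-th powers. The torsor of their $d$-th roots is a finite \'etale cover $X_1\to X$, given on the torus fibres by $t\mapsto t^d$. So $\pi_1(X_1)\to\Gamma$ is trivial on the fundamental group of the fibre, and factors through $\pi_1(A)$. Pulling back once more under multiplication by $d$ gives a cover $X_2\to X$ that factors through $X'$. The flow and the orbit $\gamma$ lift to $X_2$ and make it a model. Now apply (1).
\end{proof}

\begin{lemma}\label{morphism}
Let $W$ and $X$ be models in $N$ and $n$ variables, with tori $T_W$ and $T_X$. Let $\lambda:\C^N\to\C^n$ be a linear surjection with $\C(X)\circ\lambda\subset\C(W)$. Then the corresponding rational map $\pi:W\dashrightarrow X$ is a smooth surjective morphism. It is equivariant for the flows, and for a surjective homomorphism $\rho:T_W\to T_X$.
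\end{lemma}
\begin{proof}
The identity $\pi(t\cdot w)=\lambda(t)\cdot\pi(w)$ holds for small $t$, and so by analytic continuation wherever both sides are defined. If $\pi$ is regular at $w$, this identity extends $\pi$ holomorphically to $t\cdot w$, so $\pi$ is regular there. Thus the indeterminacy locus is invariant, and by minimality it is empty. The same argument applies to the critical locus, and then to the complement of the image.

For $t\in T_W$, the points $\pi(tw)$ and $\pi(w)$ have the same $\C^n$-coordinate. The difference of their $A^\natural$-coordinates is constant on orbits, hence independent of $w$. It defines a homomorphism $T_W\to A^\natural$, which is trivial because $A^\natural$ contains no torus. So $\pi(tw)=\rho(t)\pi(w)$ with $\rho(t)\in T_X$, again independent of $w$.

Suppose that a non-trivial character $\chi$ of $T_X$ kills the image of $\rho$. The $\Gm$-torsor $X/\ker\chi$ comes from a $\Gm$-torsor $P$ over $A$, and $\pi$ induces a dominant morphism $W/T_W\to P$. Now $W/T_W$ is a bundle of affine spaces over an abelian variety, and every morphism from an affine space to $P$ is constant. So $P$ is dominated by a complete variety, which is absurd.
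\end{proof}

The next two lemmas solve relations in a group. In both, $H$ is $\Ga$, $\Gm$ or a complex abelian variety, written additively.

\begin{lemma}\label{rational}
Let $g_i\in H(\ov M_i)$ for $0\le i\le k$. Suppose that $w:=\sum g_i\in H(B)$ and that each $\omega_i:=\delta_Hg_i$ has coefficients in $B_i$. Then $g_i\in H(B_i)$ for all $i$.
\end{lemma}
\begin{proof}
Choose models $X_i$ such that $\C(X_i)$ contains the coefficients of $\omega_i$. Choose a model $W$ such that $\C(W)$ contains all the $\C(X_i)\circ\lambda_i$ and the coordinates of $w$. Lemma~\ref{morphism} gives $\pi_i:W\to X_i$ and $\rho_i:T_W\to T_{X_i}$. Applied to $X_i\times X_j$, it shows that $(\pi_i,\pi_j)$ is smooth and $(\rho_i,\rho_j)$ is surjective for $i\neq j$.

\emph{Abelian varieties.} The fibres of $W$ over its abelian variety are rational. So $w:W\dashrightarrow H$ factors through that abelian variety, on which it is a homomorphism plus a constant. Hence $\delta_Hw=\sum\omega_i$ has polynomial coefficients, and by \eqref{isolate} so has each $\omega_i$. Thus $g_i=\exp_H\circ\, q_i$ with $q_i$ polynomial.

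\emph{Local primitives.} Now let $H=\Ga$ or $\Gm$, and fix $i$. We claim that there are a Zariski open cover $(U_{i\alpha})$ of $X_i$ and elements $r_{i\alpha}\in H(\C(X_i))$ such that
\begin{equation}\label{cousin}
\omega_i-\delta_Hr_{i\alpha}\text{ is regular on }U_{i\alpha},\qquad r_{i\alpha}-r_{i\beta}\in H(\OO(U_{i\alpha}\cap U_{i\beta})).
\end{equation}
Let $W^\circ$ be obtained from $W$ by removing the preimages of the polar sets of the $\omega_j$, $j\ne i$. Each fibre of $\pi_i$ maps smoothly to each such $X_j$, so it meets $W^\circ$. Thus $W^\circ\to X_i$ is smooth and surjective, and $\delta_Hw-\omega_i$ is regular on $W^\circ$.

Give $W^\circ\times_{X_i}W^\circ$ the diagonal vector fields, and let $w_1,w_2$ be the two pull-backs of $w$. Then $\delta_H(w_1-w_2)$ is regular, since the terms $\omega_i$ cancel. A prime divisor along which $w_1$ or $w_2$ has a zero or pole dominates a prime divisor of $W^\circ$, so one of the vector fields is generically transversal to it. As in \eqref{poles}, it follows that $w_1-w_2$ is a morphism to $H$.

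This morphism is a cocycle for the covering $W^\circ\to X_i$. By faithfully flat descent it defines an $H$-torsor on $X_i$, which is trivial on the members $U_{i\alpha}$ of a Zariski cover. So over $U_{i\alpha}$ we have $w=b_\alpha+r_{i\alpha}\circ\pi_i$, where $b_\alpha:W^\circ\cap\pi_i^{-1}U_{i\alpha}\to H$ is a morphism and $r_{i\alpha}\in H(\C(X_i))$. Both assertions of \eqref{cousin} hold after pull-back to $W^\circ$, hence on $X_i$ by faithful flatness.

\emph{The multiplicative group.} The $r_{i\alpha}$ define a divisor on $X_i$. It is the sum of a principal divisor $\dv r$ and the pull-back of a divisor $E$ on the abelian variety of $X_i$. Put $\varphi_i:=r\cdot(\vartheta_E\circ\bar p)\in\Theta_{n_i}$. By \eqref{cousin}, $\omega_i-\delta\log\varphi_i$ is a closed holomorphic form on all of $\C^{n_i}$. Thus $g_i=e^{q_i}\varphi_i$ with $q_i$ entire. The function $\exp(\sum q_i\circ\lambda_i)=w/\prod(\varphi_i\circ\lambda_i)$ lies in $\Theta_N$, so it has finite order. Hence $\sum q_i\circ\lambda_i$ is a polynomial. By \eqref{isolate} each $q_i$ is a polynomial, and $g_i\in B_i$.

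\emph{The additive group.} For a model $X\to Y$, let $\mathcal H(X)$ be the first Zariski hypercohomology group of the complex $(\OO_X\otimes\bigwedge^\bullet(\C^m)^*,\delta)$. Compute it with the preimage of a finite affine cover of $A$. The resulting \v Cech complex is graded by the characters of $T$, so $\mathcal H(X)$ is the direct sum of its weight spaces. The part of trivial weight is $\mathcal H(Y)$. This vanishes, because $H^1(Y,\OO)=0$, $\OO(Y)=\C[u]$, and closed polynomial forms are exact.

The forms $\omega_i-\delta r_{i\alpha}$ and the functions $r_{i\beta}-r_{i\alpha}$ define a class $c_i\in\mathcal H(X_i)$. On $\bigcap_i\pi_i^{-1}U_{i\alpha_i}$ the function $w-\sum_i r_{i\alpha_i}\circ\pi_i$ has regular derivatives, so it is regular by \eqref{poles}. These functions exhibit the sum of the pulled-back cocycles as a coboundary, that is,
\[
\sum_i\pi_i^*c_i=0\quad\text{in }\mathcal H(W).
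\]
The weights occurring in $\pi_i^*c_i$ have the form $\chi\circ\rho_i$ with $\chi$ non-trivial. As $(\rho_i,\rho_j)$ is surjective, no weight occurs for two different indices. Hence $\pi_i^*c_i=0$ for each $i$. In particular $\omega_i=\delta b$ for some $b\in\C(W)$. So $g_i-b$ is constant, and $g_i\in B\cap\ov M_i=B_i$.
\end{proof}

\begin{lemma}\label{closure}
Let $g_i\in H(\ov M_i)$ for $0\le i\le k$. If $w:=\sum g_i\in H(\ov B)$, then $g_i\in H(\ov B_i)$ for all $i$.
\end{lemma}
\begin{proof}
Assume first that each $\omega_i:=\delta_Hg_i$ has coefficients in a finite Galois extension $L_i$ of $B_i$. Let $L$ be a finite Galois extension of $B$ containing all the $L_i$, with $w\in H(L)$. Put $\Gamma:=\Gal(L/B)$ and $\Gamma_i:=\Gal(L/BL_i)$. The action of $\Gamma$ commutes with the derivations. By Lemma~\ref{pair}, $BL_i\cap BL_j=B$, so $\Gamma_i$ maps onto $\Gamma/\Gamma_j$ for $i\ne j$. Define
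\[
w':=\sum_{\sigma\in\Gamma}\sigma w,\qquad \omega_i':=\sum_{\sigma\in\Gamma}\sigma\omega_i,\qquad b_i:=[\Gamma:\Gamma_i]\sum_{\sigma\in\Gamma_i}\sigma w-w'.
\]
Then $w'\in H(B)$, the form $\omega_i'$ has coefficients in $B_i$, and $\delta_Hw'=\sum\omega'_i$. In $\delta_Hb_i$ the terms with $j\neq i$ cancel, which leaves $\delta_Hb_i=|\Gamma|\,\omega_i-\omega_i'$. So $b_i$ is constant for $\dd_i$, and $b_i\in H(\ov B\cap\ov M_i)=H(\ov B_i)$. The points $|\Gamma|g_i-b_i$ have logarithmic derivatives $\omega_i'$, and their sum is $w'$ plus a constant. By Lemma~\ref{rational} they lie in $H(B_i)$. Multiplication by $|\Gamma|$ is a finite map, so $g_i\in H(\ov B_i)$.

We now remove the assumption. Let $H=\Ga$. By \eqref{isolate}, all derivatives of order $k$ of each $g_i$ lie in $\ov B\cap\ov M_i=\ov B_i$. If this holds for order $s+1$, then it holds for order $s$, by the first part applied to the derivatives of order $s$ of the relation $\sum g_i=w$. So it holds for order $0$. For general $H$, the additive case applied to the coefficients of $\sum\omega_i=\delta_Hw$ shows that the assumption is satisfied.
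\end{proof}

It remains to produce a group relation from an arbitrary algebraic dependence. Let $\Omega_i:=\Omega_{M_i/B_i}$ be the module of K\"ahler differentials. Its exterior derivative $d$ should not be confused with $\delta$. Consider the natural map
\[
\Sigma:\bigoplus_{i=0}^kM\otimes_{M_i}\Omega_i\longrightarrow\Omega_{M/B}.
\]

\begin{lemma}\label{forms}
If $\Sigma$ is not injective, there are closed forms $\alpha_i\in\Omega_i$, not all zero, with $\sum\alpha_i=0$ in $\Omega_{M/B}$.
\end{lemma}
\begin{proof}
Choose a minimal set $I$ of indices such that the kernel $R$ of $\Sigma$ on $\bigoplus_{i\in I}M\otimes\Omega_i$ is non-zero. By Lemma~\ref{pair}, $|I|\ge3$. Vectors $D\in\C^N$ act on all these modules by the commuting Lie derivatives $D(a\,db)=Da\,db+a\,d(Db)$, and $R$ is stable. The vectors of $M\otimes\Omega_i$ killed by $\dd_i$ are those of $\Omega_i$. By minimality, $R$ embeds in $M\otimes\Omega_i$ for each $i\in I$. So by Lemma~\ref{const}, every $\dd_i$-stable subspace of $R$ has a basis killed by $\dd_i$.

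Fix $i\ne j$ in $I$ and a non-zero $x\in R$ killed by $\dd_i$. Let $R'$ be the $M$-span of $x$ and its iterated $\dd_j$-derivatives. The embedding in $M\otimes\Omega_j$ shows that $R'$ has finite dimension $r$. It has a basis $e$, written as a row, that consists of such derivatives and so is killed by $\dd_i$. It also has a basis $e'$ killed by $\dd_j$. Write $e=e'g$ with $g\in\mathrm{GL}_r(M)$. For $D\in\dd_j$ we get $De=e\,a_D$, where $Dg=g\,a_D$. Both $e$ and $De$ are killed by $\dd_i$, so $a_D$ has entries in $M_i$.

Specialising $g$, we obtain $g^c\in\mathrm{GL}_r(M_i)$ with $Dg^c=g^ca_D$ for $D\in S$. The basis $e\,(g^c)^{-1}$ is then killed by $\dd_i+S=\C^N$. Let $(\alpha_l)_{l\in I}$ be one of its vectors, and put $\alpha_l:=0$ for $l\notin I$. Since $\alpha_l$ is killed by $\dd_l$, it lies in $\Omega_l$.

Let $U_l\cong M\otimes\Omega_l$ be the image of the $l$-th summand. We have $\sum d\alpha_l=0$ with $d\alpha_l\in\bigwedge^2U_l$. Take $a\ne b$ in $I$. The $U_l$ with $l\in I\setminus\{a\}$ are independent. So any linear form on $U_b$ extends to a linear form $\xi$ on $\Omega_{M/B}$ that vanishes on $U_l$ for $l\in I\setminus\{a,b\}$. Contraction with $\xi$ gives $\iota_\xi d\alpha_b=-\iota_\xi d\alpha_a\in U_a\cap U_b=0$. Hence $d\alpha_b=0$.
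\end{proof}

\begin{lemma}\label{indep}
Transcendence bases of the extensions $M_i/B_i$, $0\le i\le k$, are jointly algebraically independent over $B$.
\end{lemma}
\begin{proof}
We use the following known fact (see \cite{FW}). A closed rational $1$-form on a complex variety $Z$ is the pull-back of an invariant form under a rational map to a connected commutative algebraic group. We recall the reason. Shrink $Z$ so that it is smooth and affine and the form is regular. The quasi-Albanese map from $Z$ to a semi-abelian variety $G_0$ is an isomorphism on $H^1(\cdot,\C)$. It lifts to $G_1:=G_0\times_AA^\natural$, where $A$ is the abelian quotient of $G_0$. Invariant forms represent all of $H^1(G_1,\C)$. By the algebraic de Rham theorem the remaining term is exact, so $G_1\times\Ga$ serves. The fact also holds over $\ov B_i$, which is abstractly isomorphic to $\C$.

The lemma says that $\Sigma$ is injective. Suppose not, and take the $\alpha_i$ of Lemma~\ref{forms}. Then $\alpha_i=h_i^*\eta_i$, where $G_i$ is a connected commutative group over $\ov B_i$, $\eta_i$ is an invariant form, and $h_i\in G_i(\ov M_i)$. Translating $h_i$ and shrinking $G_i$, we may assume that the locus of $h_i$ over $\ov B_i$ contains $0$ and generates $G_i$. By Lemma~\ref{pair} this is also its locus over $\ov B$. Hence
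\begin{equation}\label{nonconst}
\varphi(h_i)\notin H(\ov B)\quad\text{for every non-zero homomorphism $\varphi:G_i\to H$ over $\ov B$.}
\end{equation}

Let $Z$ be the locus over $\ov B$ of $h:=(h_0,\dots,h_k)$ in $G:=\prod G_i$. The non-zero invariant form $\eta:=\sum\eta_i$ vanishes on $Z$. The subgroup $G'$ generated by $Z-Z$ is the image of some $Z^{2s}$ under an alternating sum, so $\eta$ vanishes on $G'$. Thus $\eta$ comes from $G/G'$, which is therefore non-trivial, and the image of $h$ in $G/G'$ is $\ov B$-rational. We construct a non-zero homomorphism $\varphi=\sum\varphi_i:G\to H$ that kills $G'$, where $H$ is as in Lemma~\ref{closure} and $\varphi_i:G_i\to H$ is defined over $\ov B_i$.

If $G/G'$ is a vector group, take $\varphi:G\to\Ga$ with $d\varphi=\eta$. Each $\varphi_i$ is determined by $\eta_i$, so it is defined over $\ov B_i$. If $G/G'$ has a quotient $\Gm$, take the quotient map, since characters of $G_i$ are defined over $\ov B_i$.

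Otherwise $G/G'$ has a simple abelian quotient $H$ over $\ov B$, and we let $\varphi$ be the quotient map. By \eqref{nonconst}, at least two components $\varphi_i,\varphi_j$ are non-zero, hence surjective. Quotients, homomorphisms and polarisations of abelian varieties are unchanged under extension of an algebraically closed base field. So $H$, with any polarisation, is defined both over $\ov B_i$ and over $\ov B_j$. Its moduli point is then rational over $\ov B_i\cap\ov B_j=\C$. Thus $H$ comes from a complex abelian variety, and by the same rigidity each $\varphi_l$ is defined over $\ov B_l$.

In all cases $\varphi_i(h_i)\in H(\ov M_i)$ and $\sum\varphi_i(h_i)\in H(\ov B)$. Lemma~\ref{closure} now contradicts \eqref{nonconst}.
\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{main}]
We first show that
\begin{equation}\label{key}
\ov M_0\cap B\ov M_1\cdots\ov M_k=B_0 .
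\end{equation}
Let $x$ lie in the intersection. By Lemma~\ref{indep}, $x$ is algebraic over $B_0$. Put $F_0:=B\ov B_1\cdots\ov B_k$ and $F_j:=F_{j-1}\ov M_j$. The extension $\ov M_j/\ov B_j$ is regular, and by Lemma~\ref{indep} it is free from $F_{j-1}$. So each $F_j/F_{j-1}$ is regular, and therefore $x\in F_0$.

Let $P_0$ be the minimal polynomial of $x$ over $B_0$. It is irreducible over $B$ by Lemma~\ref{pair}. Choose monic separable polynomials $P_j$ over $B_j$, $1\le j\le k$, and models $\pi_i:W\to X_i$ with two properties: each $P_i$ has coefficients in $\C(X_i)$, and $x$ lies in the splitting field $F$ of $P_1\cdots P_k$ over $\C(W)$. Then $F$ contains the splitting field $F'$ of $P_0$ over $\C(X_0)$.

Let $D$ be a prime divisor of $X_0$, and let $D'$ be a component of $\pi_0^{-1}D$. For $j\ge1$ the map $(\pi_0,\pi_j)$ is smooth, so $D'$ dominates $X_j$. Hence the coefficients of $P_j$ are regular, and its discriminant is a unit, at the generic point of $D'$. So $F/\C(W)$ is unramified at $D'$. Since $\pi_0$ is smooth, the Galois extension $F'/\C(X_0)$ is unramified at $D$. By purity of the branch locus \cite[Exp.~X, 3.1]{SGA}, the normalisation of the smooth variety $X_0$ in $F'$ is \'etale over $X_0$. By Lemma~\ref{models}(3), $P_0$ has a root in $B_0$. So $x\in B_0$, which proves \eqref{key}.

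Let $E:=M_1\cdots M_k$. By Lemma~\ref{const}, $E$ and $\ov M_0$ are linearly disjoint over their intersection. So the minimal polynomial of $f\circ\lambda_0$ over $E$ has coefficients in $E\cap\ov M_0$. By \eqref{key} they have the form $\psi_s\circ\lambda_0$ with $\psi_s\in\Theta_{n_0}$. This proves (1).

Equation \eqref{key} holds with any index $j$ in place of $0$. Hence $M_j$ and $BM_1\cdots M_{j-1}$ are linearly disjoint over $B_j$. It follows that an element of $B$ which lies in $M_1\cdots M_jB_{j+1}\cdots B_k$ also lies in $M_1\cdots M_{j-1}B_j\cdots B_k$. Taking $j=k,\dots,1$ gives $B\cap E=B_1\cdots B_k$, which proves (2).

For the converse, let $\vartheta$ be a theta function of $A=V/\Lambda$, let $\zeta:=\partial_\xi\vartheta/\vartheta$, and let $p$ be a polynomial map of degree at most $e$ with $\vartheta\circ p\ne0$. It suffices to show that $\vartheta\circ p$ and $\zeta\circ p$ admit GATs of degree $1$ on $(u,\dots,u+kv)$ when $k>2e$. Identify $V^{e+1}$ with the space of polynomial maps $z:\Z\to V$ of degree at most $e$, through their values at $1,\dots,e+1$. Then $\Lambda^{e+1}$ consists of the $\Lambda$-valued ones. Put $\epsilon_j:=(-1)^j\binom kj$, and consider on $V^{e+1}$ the functions
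\[
\prod_{j=0}^k\vartheta(z(j))^{\epsilon_j}\qquad\text{and}\qquad\sum_{j=0}^k\epsilon_j\,\zeta(z(j)).
\]
We have $\vartheta(z+\varpi)=e^{L(\varpi,z)+c(\varpi)}\vartheta(z)$, where $L$ is biadditive and $c$ is quadratic modulo $2\pi i\Z$. A $k$-th difference kills polynomials in $j$ of degree at most $2e$. So both functions are $\Lambda^{e+1}$-periodic, that is, rational on $A^{e+1}$. They are regular at the point $z(j)=p(u+jv)$ for general $(u,v)$. After this substitution they are therefore rational expressions in meromorphic functions of the $u+jv$, $1\le j\le e+1$. Solving for the term with $j=0$ gives the required formulas.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Write $\M:=\M_n$. By Lemma~\ref{const}, $\M(u)$ and $\M(v)$ are linearly disjoint over $\C$. The field
\[
\mathcal A:=\{\psi\in\M\mid\psi(u+v)\in\M(u)\M(v)\}
\]
is closed under derivatives, and it lies in $\Theta_n$ by Theorem~\ref{main}. Suppose first that $\K=\C$. Let $L\subset\mathcal A$ be generated by the coefficients that Theorem~\ref{main} attaches to the $\phi_i$, and by all their derivatives. The degree of $\phi_i$ over $L$ is at most $d_i$, and it is at least $d_i$ because $L\subset\mathcal A$. This gives (1).

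Expansion in $v$ embeds $\M_{2n}$ in $\M((v_1))\cdots((v_n))$. It sends $\psi(u+v)$ to $\sum\partial^\alpha\psi(u)v^\alpha/\alpha!$. So for any field $\C\subset F\subset\M$,
\begin{equation}\label{taylor}
\psi(u+v)\in F(u)\M(v)\quad\Longrightarrow\quad\partial^\alpha\psi\in F\text{ for all }\alpha .
\end{equation}
In particular $L$ lies in a finitely generated field, so it is finitely generated.

Let $E':=L(u+v)\M(v)$, and write $E'\cap\M(u)=F(u)$. Expansion in $v$ gives $F\subset L$. By Lemma~\ref{const}, $E'$ and $\M(u)$ are linearly disjoint over $F(u)$. As $F(u)\M(v)\subset E'\subset\M(u)\M(v)$, this forces $E'=F(u)\M(v)$. Then $F=L$ by \eqref{taylor}. Thus $L(u+v)\subset L(u)\M(v)$, and by symmetry
\[
L(u+v)\subset L(u)\M(v)\cap\M(u)L(v)=L(u)L(v).
\]
The fields $L(u+v)L(v)\subset L(u)L(v)$ have the same compositum with $\M(v)$, so they are equal by linear disjointness. Changing variables, $\psi(v-u)\in L(u)L(v)$ for $\psi\in L$. Expanding in $v$ gives $\psi(-u)\in L$. This proves (2).

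For (3), let $\Phi$ be the relative algebraic closure of $\C(\phi)$ in $\M$. The extension $\M/\Phi$ is regular, so $\Phi(u)\Phi(v)$ is algebraically closed in $\M(u)\M(v)$. By the AAT, the coefficients of the minimal polynomial of $\phi_i(u+v)$ over $\M(u)\M(v)$ are algebraic over $\Phi(u)\Phi(v)$. So they lie in it, and $L\subset\Phi$ by \eqref{taylor}.

If $\K=\mathbb R$, the minimal polynomials are fixed by complex conjugation. So $L$ is stable under conjugation, and its fixed field has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{RR}]
We use the standard facts on theta functions from \cite{BL}. The addition formula writes $\theta(z+z'+c)\theta(z-z'+c')$ as a sum of $2^s$ products of a function of $z+\frac{c+c'}2$ and a function of $z'+\frac{c-c'}2$. Differentiating it in $c$ and $c'$, and using $Q(u+v)+Q(u-v)=2Q(u)+2Q(v)$, we see that the listed functions satisfy \eqref{eqRR}.

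Conversely, assume \eqref{eqRR} with $r$ minimal. Differentiating and translating it in the directions $(c,\pm c)$ shows that $\partial_\nu f/f$, $\partial_\nu g/g$, $f(u+c)/f(u)$ and $g(u+c)/g(u)$ lie in $\mathcal A$ for small $c$. Each $a_j$ is a linear combination of functions $f(u+c)g(u-c)$, and each $b_j$ of functions $f(c+v)g(c-v)$. So $a_j/(fg)$ and $b_j(v)/(f(v)g(-v))$ lie in $\mathcal A$. Let $L$ be the field that Corollary~\ref{three} gives for these $2r$ functions and the logarithmic derivatives of $f$ and $g$.

The equality $L(u+v)L(v)=L(u)L(v)$ defines a commutative birational group law on a variety with function field $L$. By Weil's theorem \cite{Weil}, a birational group law comes from an algebraic group (compare \cite{BVO2}). So $L=\C(G)$ with $G$ connected and commutative, and the generic point $\gamma\in G(\M)$ satisfies $\gamma(u+v)=\gamma(u)+\gamma(v)$. Hence $\gamma=\exp\circ\,\iota$ for a linear map $\iota:\C^n\to\Lie G$, and the translation flow on $G\times G$ is minimal. Write $G$ as an extension of an abelian variety $A=V/\Lambda$ by a connected linear group $G_0$.

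\emph{Reduction to sections of line bundles.} Let $\mu_1,\dots,\mu_4:G\times G\to G$ be the sum, the difference and the two projections. Put
\[
w:=\frac{f(u+v)g(u-v)}{f(u)g(u)f(v)g(-v)}\in\C(G)\otimes_\C\C(G).
\]
The form $\delta\log w$ is a sum of pull-backs under the $\mu_i$. These maps are smooth with connected fibres, so \eqref{poles} gives $\dv w=\sum\mu_i^*D_i$ for divisors $D_i$ on $G$. Different terms have no common component. Since $w$ lies in the tensor product, all its poles come from $\mu_3$ and $\mu_4$. Hence $D_1$ and $D_2$ are effective.

Write $D_i$ as $\dv r_i$ plus the pull-back of a divisor $E_i$ on $A$. Let $\vartheta_i$ be the normalised meromorphic theta function of $E_i$, with Hermitian form $\mathsf H_i$. Put $F_i:=(r_i\circ\exp)\,\vartheta_i$ on $\Lie G$. The divisor of $w/\prod r_i\circ\mu_i$ comes from $A\times A$, so this function transforms by a character under $G_0\times G_0$. On the Lie algebra it is therefore the exponential of a linear form times a function on $V\times V$ with constant multipliers and divisor $\sum\mu_i^*E_i$. It follows that $\sum\mu_i^*\mathsf H_i=0$, and the mixed terms give $\mathsf H_1=\mathsf H_2=:\mathsf H$.

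Now $\prod\vartheta_i\circ\mu_i$ also has constant multipliers and the same divisor. So $(w\circ\exp)/\prod F_i\circ\mu_i$ is the exponential of an affine function. With $h_1:=f/(F_1\circ\iota)$ and $h_2:=g/(F_2\circ\iota)$ we obtain an identity
\[
h_1(u+v)h_2(u-v)=h_3(u)h_4(v).
\]
Its mixed logarithmic derivatives show that $\log h_1$ and $\log h_2$ have the same constant Hessian. Thus $h_1$ and $h_2$ are exponentials of quadratic polynomials with the same quadratic part. It remains to describe the entire functions $F=F_1,F_2$.

\emph{The sections.} Let $\widetilde\Lambda$ and $\Xi$ be the preimages in $\Lie G$ of $\Lambda$ and $\ker\mathsf H$. Fix a normalised factor of automorphy $J_\varpi$ for $\mathsf H$, pulled back from $V/\ker\mathsf H$. The function $F$ is an algebraic section of a line bundle pulled back from $A$, so its translates by $\Lie G_0$ span a finite-dimensional space $U$. This space is stable under the commuting operators $F\mapsto J_\varpi^{-1}F(\cdot+\varpi)$, $\varpi\in\widetilde\Lambda$. A common eigenvector yields a theta function with Hermitian form $\mathsf H$, so $\mathsf H\ge0$.

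Let $\mathbf F$ be a basis of $U$, written as a column. The functions $y\mapsto\mathbf F(x+y)$ on $\Xi$ transform under the cocompact subgroup $\widetilde\Lambda\cap\Xi$ by constant matrices that do not depend on $x$. By Montel's theorem they lie in a finite-dimensional space. Hence the $\Xi$-translates of $U$ span a finite-dimensional space, and we replace $U$ by it. Split $\Lie G=\C^s\oplus\Xi$. Then each element of $U$ is a finite sum of products of an exponential polynomial on $\Xi$ and an element of $U|_{\C^s}$.

The form $\mathsf H$ is positive definite on $\C^s$. Choose coordinates in which the image of $\widetilde\Lambda$ is $\Delta\Z^s+\tau\Z^s$, where the integer diagonal matrix $\Delta$ is the type of $\mathsf H$ and $\tau$ lies in the Siegel half-space. After multiplication by the exponential of a quadratic form, which is the same for $F_1$ and $F_2$, a basis $\mathbf F$ of $U|_{\C^s}$ satisfies
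\[
\mathbf F(z+\Delta a+\tau b)=e^{-\pi i\,b\cdot\tau b-2\pi i\,b\cdot z}\,e^{2\pi i\,\kappa(a,b)}\,\mathbf F(z),\qquad a,b\in\Z^s .
\]
Here $\kappa$ is an additive map to a commutative algebra $\mathcal R$ of matrices. Let $\kappa_0:\C^s\to\mathcal R$ be the linear map with $\kappa_0(\Delta a)=\kappa(a,0)$. Define $C\in\mathcal R^s$ by $b\cdot C=\kappa_0(\tau b)-\kappa(0,b)$. Then $e^{-2\pi i\kappa_0(z)}\mathbf F(z)$ is $\Delta\Z^s$-periodic, and translation by $\tau b$ multiplies it by $e^{-\pi i\,b\cdot\tau b-2\pi i\,b\cdot(z+C)}$. Comparing Fourier coefficients gives
\[
\mathbf F(z)=e^{2\pi i\kappa_0(z)}\sum_{\xi}e^{2\pi i\,\xi\cdot z}\,\theta(z+\tau\xi+C)\,\mathbf v_\xi .
\]
In this formula $\theta$ is the Riemann theta function of $\tau$, the $\mathbf v_\xi$ are constant vectors, and $\xi$ runs over representatives of $\Delta^{-1}\Z^s/\Z^s$. The entries of $e^{2\pi i\kappa_0(z)}$ are exponential polynomials. By Jordan decomposition and Taylor's formula, the entries of $\theta(z+\tau\xi+C)$ are finite linear combinations of functions $(\partial^\alpha\theta)(z+c)$. Composing with $\iota$ gives the stated form of $f$ and $g$.
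\end{proof}

\end{document}
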